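\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\R}{{\mathbb{R}^d}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\fin}{ $\Box$\medskip}

\title{Slicing overlapping convex sets and measures by a hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'ar\'any, Hubard and Jer\'onimo showed that $d$ well separated convex bodies in $\R$
admit a unique suitably oriented hyperplane cutting off prescribed fractions
$\al_1,\dots,\al_d$ of their volumes. We prove that the bodies may overlap: it is enough
that their floating bodies of levels $\al_i(1-\al_i)$ are well separated. These levels
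are best possible in every dimension, and the result extends to log-concave measures. For
arbitrary measures we find the exact amount of overlap that still guarantees existence.
\end{abstract}

\section{Overlapping convex bodies}

Two disjoint convex discs in the plane have exactly one common bisecting line, while two
concentric circular discs have infinitely many. How much can two convex discs overlap
before uniqueness is lost? And what is the answer in higher dimensions, or for unequal
parts?

We fix some terminology first. Throughout, $d\ge 2$, $[k]=\{1,\dots,k\}$, $Q^k=[0,1]^k$,
and halfspaces are closed. A {\sl measure} is a Borel probability measure on $\R$ that
vanishes on hyperplanes. Its {\sl support} is the smallest closed convex set of full
measure. A convex body is identified with the normalized volume on it. Given measures
$\mu_1,\dots,\mu_k$ with supports $K_1,\dots,K_k$, and $\al\in Q^k$, an {\sl $\al$-cut} is
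a halfspace $H$ such that
\[
\mu_i(H)=\al_i \quad\mbox{and}\quad \partial H\cap K_i\ne\emptyset
\quad\mbox{for all } i\in[k].
\]
The second condition follows from the first when $0<\al_i<1$.

Convex sets $C_1,\dots,C_k$, $k\le d$, are {\sl well separated} if points
$a_1\in C_1,\dots,a_k\in C_k$ are always affinely independent. When $k=d$, each
$a=(a_1,\dots,a_d)\in C_1\times\dots\times C_d$ gives a nonconstant affine function
\[
f_a(x)=\det\begin{pmatrix} x&a_1&\cdots&a_d\\ 1&1&\cdots&1\end{pmatrix}.
\]
We call $\{f_a\le 0\}$ a {\sl positive} and $\{f_a\ge0\}$ a {\sl negative transversal} of
the family. No halfspace is both (see Lemma~\ref{sign}). Our starting point is the
following theorem of I. B\'ar\'any, A. Hubard and J. Jer\'onimo \cite{bhj}.
\medskip

\textbf{Theorem BHJ.} \emph{If the convex bodies $K_1,\dots,K_d\subset\R$ are well
separated and $\al\in Q^d$, then exactly one $\al$-cut is a positive transversal of
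$K_1,\dots,K_d$.}
\medskip

W. Steiger and J. Zhao \cite{sz} gave a version for finite sets, and F. Frick and
Z. Wellner \cite{fw} derived a variant from a colorful Borsuk--Ulam theorem. The
separation hypothesis was relaxed by F. Breuer \cite{breuer}, and further by R. Karasev
\cite{kar}, but only for existence. Breuer's result is this.
\medskip

\textbf{Theorem B.} \emph{Let $\mu_1,\dots,\mu_d$ be absolutely continuous measures, let
$\al\in(0,1)^d$, and let $S_1,\dots,S_d$ be well separated compact convex sets. Suppose
that for every $i$ and every unit vector $v$ there is a halfspace with outer normal $v$
and $\mu_i$-measure $\al_i$ whose boundary meets $S_i$. Then an $\al$-cut exists.}
\medskip

We are going to obtain both existence and uniqueness for overlapping bodies. For a measure
$\mu$ with support $K$ and $\delta\ge0$ put
\[
D_\delta(\mu)=\{x\in K:\ \mu(G)\ge\delta \mbox{ for every halfspace } G\ni x\}.
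\]
This is a closed convex set, bounded if $\delta>0$, and $D_0(\mu)=K$. For convex bodies it
is the convex floating body of C. Sch\"utt and E. Werner \cite{sw}. We call it the
{\sl floating body of level} $\delta$.

\begin{teo}\label{bodies}
Let $K_1,\dots,K_d$ be convex bodies in $\R$, let $\al\in Q^d$, and set
$C_i=D_{\al_i(1-\al_i)}(K_i)$. If $C_1,\dots,C_d$ are well separated, then there are
exactly two $\al$-cuts. One is a positive and the other a negative transversal of
$C_1,\dots,C_d$.
\end{teo}

The sets $C_i$ are never empty (Proposition~\ref{depth}). As $C_i\subset K_i$,
Theorem~BHJ is a special case. Here is a simple way to verify the hypothesis.

\begin{defi}
Let $\ep\in Q^d$. The measures $\mu_1,\dots,\mu_d$ are {\sl $\ep$-separated} if for every
nonempty proper subset $I$ of $[d]$ there is a halfspace $H_I$ with
$\mu_i(H_I)\ge1-\ep_i$ for $i\in I$ and $\mu_i(H_I)\le\ep_i$ for $i\notin I$.
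\end{defi}

\begin{cor}\label{eps}
If $d$ convex bodies in $\R$ are $\ep$-separated and $\ep_i<\al_i(1-\al_i)$ for all $i$,
then they have exactly two $\al$-cuts. In particular, if all $\ep_i<1/4$, then exactly one
hyperplane bisects all the bodies.
\end{cor}

{\bf Proof.} The halfspace $H_I$ misses $C_i$ for $i\notin I$, and the opposite halfspace
misses $C_i$ for $i\in I$. So $\partial H_I$ strictly separates these two groups of sets.
Affinely dependent points $a_i\in C_i$ would have a Radon partition, which is therefore
impossible. Now apply Theorem~\ref{bodies}. For the last statement note that a bisecting
hyperplane bounds two $(\frac12,\dots,\frac12)$-cuts.\fin

The threshold does not depend on the dimension, and it cannot be raised for any $d$ or any
$\al\in(0,1)^d$, even if only one body is allowed to cross the separating hyperplanes.

\begin{teo}\label{sharp}
Let $\al\in(0,1)^d$ and $\al_1(1-\al_1)<\ep_1\le 1$. Then there are
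$(\ep_1,0,\dots,0)$-separated convex bodies $K_1,\dots,K_d$ in $\R$ with at least three
$\al$-cuts.
\end{teo}

\textbf{Remark 1.} By the argument for Corollary~\ref{eps}, the same example shows that
the level $\al_1(1-\al_1)$ in Theorem~\ref{bodies} cannot be replaced by a larger number.
The answer to the opening question is thus one quarter. Two convex discs have a unique
common bisector if some line has more than $3/4$ of the first on one side and more than
$3/4$ of the second on the other, and no smaller constant will do.

\section{Extension to measures}

A measure is {\sl log-concave} if it has a log-concave density. Normalized volumes and
Gaussian measures are examples. Following \cite{bhj}, a measure is {\sl nice} if its
support $K$ is bounded and every slab of positive width that meets $\inte K$ has positive
measure. Theorem~BHJ is proved in \cite{bhj} for nice measures with well separated
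supports. The next theorem contains that result.

\begin{teo}\label{meas}
Let $\mu_1,\dots,\mu_d$ be measures on $\R$ and let $\al\in Q^d$. Suppose that for each
$i$ either
\begin{enumerate}
\item[\rm(i)] $\mu_i$ is log-concave, $0<\al_i<1$, and $C_i=D_{\al_i(1-\al_i)}(\mu_i)$, or
\item[\rm(ii)] $\mu_i$ is nice and $C_i$ is its support.
\end{enumerate}
If $C_1,\dots,C_d$ are well separated, then there are exactly two $\al$-cuts. One is a
positive and the other a negative transversal of $C_1,\dots,C_d$.
\end{teo}

Theorem~\ref{bodies} follows by using (i) when $0<\al_i<1$ and (ii) otherwise.
Corollary~\ref{eps} holds for log-concave measures as well, with the same proof.

With fewer than $d$ bodies the cuts form a continuous family. Extending a theorem of
Cappell et al.\ \cite{capp} on common tangents, J. Kincses \cite{kin} showed that the
$\al$-cuts of $k$ well separated strictly convex bodies form a $(d-k)$-dimensional sphere.
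For common tangents strict convexity was removed in \cite{cds}. Kincses's theorem also
remains true when the bodies overlap.

\begin{teo}\label{spheres}
Let $\mu_1,\dots,\mu_k$ be log-concave measures on $\R$, $1\le k\le d$, and let
$\al\in Q^k$. Whenever $\al_i\in\{0,1\}$, assume that the support of $\mu_i$ is a strictly
convex body. If the sets $D_{\al_i(1-\al_i)}(\mu_i)$ are well separated, then the
$\al$-cuts form a $C^1$ manifold diffeomorphic to $S^{d-k}$.
\end{teo}

For arbitrary overlapping measures we ask only for existence. Here the dimension does
enter, and we can say exactly how.

\begin{teo}\label{general}
Let $\al\in(0,1)^d$.
\begin{enumerate}
\item[\rm(a)] If the measures $\mu_1,\dots,\mu_d$ are $\ep$-separated and
\[
(d-1)\ep_i\le\al_i\le1-(d-1)\ep_i\quad\mbox{for all } i\in[d],
\]
then they have an $\al$-cut.
\item[\rm(b)] If $\al_1\ne1/2$ and $(d-1)\ep_1>\min\{\al_1,1-\al_1\}$, then there are
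$(\ep_1,0,\dots,0)$-separated absolutely continuous measures with compact supports that
have no $\al$-cut.
\end{enumerate}
\end{teo}

So, for a number $\ep>0$, the vectors $\al\in(0,1)^d$ attained by every
$(\ep,\dots,\ep)$-separated family are exactly the points of the cube
$[(d-1)\ep,1-(d-1)\ep]^d$ and the ham sandwich point $(\frac12,\dots,\frac12)$.
\medskip

\textbf{Remark 2.} Theorem~B and Helly's theorem can be combined to give (a) with any
factor larger than $d$ in place of $d-1$. What is new is the exact factor. In a recent
paper of Borzechowski et al.\ \cite{bor}, the last corollary of Section~4 asserts a
discrete version of (a) with the factor $1$. The example for (b) shows that this assertion
fails for $d\ge3$; see Remark~4. Their results on well separated point sets are not
affected.

\section{Centroids of sections}

Let $\mu$ be a log-concave measure with density $w$ and support $K$. We use three standard
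facts (see \cite{bgvv}): $w$ is positive and continuous on $\inte K$; there are $A,c>0$
with $w(x)\le Ae^{-c|x|}$; and the marginals of $w$ are log-concave (Pr\'ekopa's theorem).
If $H$ is a halfspace with $0<\mu(H)<1$, then $\partial H$ meets $\inte K$, and the
centroid
\[
b(H)=\int_{\partial H}x\,w(x)\,dx\Big/\int_{\partial H}w(x)\,dx
\]
is well defined and lies in $\inte K$. The following inequality is the key to
Theorems~\ref{bodies}, \ref{meas} and \ref{spheres}.

\begin{prop}\label{depth}
Let $\mu$ be log-concave and $\mu(H)=\al\in(0,1)$. Then $\mu(G)\ge\al(1-\al)$ for every
halfspace $G$ containing $b(H)$. That is, $b(H)\in D_{\al(1-\al)}(\mu)$.
\end{prop}

The points $b(H)$ with $\mu(H)=\al$ form Dupin's surface of flotation. For centrally
symmetric convex bodies and $\al<1/2$ it is the boundary of $D_\al$, by a theorem of
M. Meyer and S. Reisner \cite{mr}. In general it is not convex; see \cite{cfv} for a
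detailed study in the plane. We have not found Proposition~\ref{depth} in the literature.
We begin with its planar case.

\begin{lem}\label{plane}
Let $B$ be a planar convex body with the origin in its interior, and suppose the origin is
the midpoint of the chord of $B$ on the $y$-axis. Let $L$, $R$ and $U$ be the areas of the
parts of $B$ in $\{x\le0\}$, $\{x\ge0\}$ and $\{y\ge0\}$. Then $U\ge LR/(L+R)$.
\end{lem}

{\bf Proof.} After scaling, the chord has endpoints $(0,\pm1)$. Let $(-s,0)$ and $(t,0)$
be the endpoints of the chord on the $x$-axis, where $s,t>0$. A supporting line at
$(0,-1)$ is not vertical, so $B\subset\{y\ge ax-1\}$ for some $a$.

Let $B'\subset B$ be the union of $B\cap\{y\le0\}$ and the triangle with vertices
$(-s,0)$, $(t,0)$, $(0,1)$. Write $L'$ and $R'$ for the areas of its left and right parts.
Then
\begin{equation}\label{U}
U=\frac{s+t}2+(L-L')+(R-R').
\end{equation}
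If $(x,y)\in B$ and $y\le0$, the segment from $(0,1)$ to $(x,y)$ meets the $x$-axis within
$B$, so $x/(1-y)\le t$. Hence the right part of $B'$ lies in
\[
\{(x,y):\ x\ge0,\ ax-1\le y\le1-x/t\}.
\]
If $1/t+a>0$, this set is a triangle of area $2/(1/t+a)$. So $2/R'\ge1/t+a$, and this is
trivially true if $1/t+a\le0$. Symmetrically, $2/L'\ge1/s-a$. Adding the two inequalities,
\[
\frac1{L'}+\frac1{R'}\ge\frac12\Big(\frac1s+\frac1t\Big)\ge\frac2{s+t}.
\]
In terms of $\psi(u,v)=uv/(u+v)$ this says $\psi(L',R')\le(s+t)/2$. Both partial
derivatives of $\psi$ are at most $1$ for $u,v>0$. Therefore
$\psi(L,R)\le\psi(L',R')+(L-L')+(R-R')\le U$, by (\ref{U}).\fin

The general case reduces to this one by a theorem of K. Ball \cite{ball} (see also
\cite[Section 2.5]{bgvv}). It says that if $\varphi$ is an integrable log-concave function
on $\RR^2$ with $\varphi(0)>0$, then the star-shaped set with radial function
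\[
\rho(u)=\Big(2\int_0^\infty t\,\varphi(tu)\,dt\Big)^{1/2},\qquad u\in S^1,
\]
is convex.
\medskip

{\bf Proof of Proposition~\ref{depth}.} Shrinking $G$, we may assume
$b(H)\in\partial G$. If $\partial G=\partial H$, then $\mu(G)$ is $\al$ or $1-\al$ and we
are done. Otherwise choose affine coordinates $(x,y,z)\in\RR\times\RR\times\RR^{d-2}$ in
which $b(H)=0$, $H=\{x\le0\}$ and $G=\{y\ge0\}$. The marginal
$\varphi(x,y)=\int w(x,y,z)\,dz$ is log-concave, decays exponentially, and is bounded away
from zero near the origin. So the set $B$ with radial function $\rho$ is a convex body
with the origin in its interior.

Integration in polar coordinates shows that, for every halfplane $P$ whose boundary
contains the origin, the area of $B\cap P$ is $\int_P\varphi$. In the notation of
Lemma~\ref{plane}, then, $L=\al$, $R=1-\al$ and $U=\mu(G)$. Finally, $b(H)=0$ gives
$\int y\,\varphi(0,y)\,dy=0$, which is the same as $\rho(0,1)=\rho(0,-1)$. Thus
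Lemma~\ref{plane} applies, and $\mu(G)\ge\al(1-\al)$.\fin

Let $V$ be the $(d+1)$-dimensional space of affine functions on $\R$. Suppose that $\mu$
is log-concave and $0<\al<1$, or that $\mu$ is nice and $0\le\al\le1$. For nonconstant
$f\in V$ there is a unique number $q(f)$ such that $\mu\{f\le q(f)\}=\al$ and the
hyperplane $\{f=q(f)\}$ meets $K$. For a constant $c$ put $q(c)=c$. This defines the
{\sl quantile function} $q:V\to\RR$, and
\begin{equation}\label{hom}
q(\la f+c)=\la q(f)+c\quad\mbox{for } \la\ge0,\ c\in\RR.
\end{equation}
The next lemma is a form of Dupin's classical theorem.

\begin{lem}\label{dupin}
If $\mu$ is log-concave and $0<\al<1$, then $q$ is $C^1$ on the set of nonconstant
functions. Its derivative at $f$ is $h\mapsto h(b)$, where $b=b(\{f\le q(f)\})$.
\end{lem}

{\bf Proof.} Write points as $(z,s)\in\RR^{d-1}\times\RR$, with coordinates chosen so that
$f_s=\partial f/\partial s>0$. For an affine function $l$ on $\RR^{d-1}$ let
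$P(l)=\mu\{s\le l(z)\}$. Then
\[
\frac{P(l+\tau m)-P(l)}\tau=\int m(z)\int_0^1w\big(z,l(z)+\sigma\tau m(z)\big)\,d\sigma\,dz.
\]
If the graph of $l$ meets $\inte K$, then $w$ is continuous at $(z,l(z))$ for almost all
$z$. By dominated convergence, the derivative of $P$ at $l$ in direction $m$ is
$\int m(z)w(z,l(z))\,dz$, and this is continuous in $l$. So $P$ is $C^1$ near such an $l$.

For $(g,t)$ near $(f,q(f))$ we have $\{g\le t\}=\{s\le l_{g,t}(z)\}$, where $l_{g,t}$
depends smoothly on $(g,t)$. Put $l=l_{f,q(f)}$. Differentiating $g(z,l_{g,t}(z))=t$ at
$(f,q(f))$ in direction $(h,\tau)$, we find that the derivative of $l_{g,t}$ is
$(\tau-h(z,l(z)))/f_s$. Hence the derivative of $\mu\{g\le t\}$ is
\[
\frac{\tau-h(b)}{f_s}\int w(z,l(z))\,dz .
\]
The integral is positive, and the implicit function theorem finishes the proof.\fin

\begin{prop}\label{control}
Let $\mu,\al,C$ be as in case {\rm(i)} or case {\rm(ii)} of Theorem~\ref{meas}. Then
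\begin{equation}\label{mv}
\min_C h\le q(f+h)-q(f)\le\max_C h\quad\mbox{for all } f,h\in V.
\end{equation}
\end{prop}

{\bf Proof.} In case (ii) we have $q(f)\le q(g)$ whenever $f\le g$ on $K=C$. Now use
$f+\min_Ch\le f+h\le f+\max_Ch$ on $K$, and (\ref{hom}).

In case (i) we may assume that $h$ is nonconstant. Then $f+th$ is constant for at most one
$t$, and by (\ref{hom}) the function $t\mapsto q(f+th)$ is continuous there. At every other
$t$ it has derivative $h(b_t)$ for some $b_t\in C$, by Lemma~\ref{dupin} and
Proposition~\ref{depth}. The mean value theorem gives (\ref{mv}).\fin

\section{Proof of Theorem \ref{meas}}

Let $q_i$ be the quantile function of $\mu_i$ and $\al_i$. By (\ref{mv}) it is continuous
on $V$. The $\al$-cuts are exactly the halfspaces $\{f\le0\}$ with $f\ne0$ and
\begin{equation}\label{sys}
q_1(f)=\dots=q_d(f)=0.
\end{equation}
Two such functions define the same halfspace if and only if one is a positive multiple of
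the other.

Put $C=C_1\times\dots\times C_d$. Let $T$ be the set of nonzero $f\in V$ that vanish
somewhere on each $C_i$, and let $T^{\pm}=\{\pm cf_a:\ c>0,\ a\in C\}$. Then
$T=T^+\cup T^-$ and $T^-=-T^+$. The disjointness in the next lemma is Proposition~2 of
\cite{bhj}.

\begin{lem}\label{sign}
The sets $T^+$ and $T^-$ are disjoint and closed in $V\setminus\{0\}$.
\end{lem}

{\bf Proof.} They are closed because $\{f_a:a\in C\}$ is compact and does not contain $0$.
Suppose $f_{a'}$ is a negative multiple of $f_a$. Then $f_a$ vanishes at all $d$ points of
$a(t)=(1-t)a+ta'\in C$, for every $t\in[0,1]$. Hence $f_{a(t)}=c(t)f_a$, where $c$ is
continuous and never zero. But $c(0)=1$ and $c(1)<0$, a contradiction.\fin

Existence comes from the fixed point argument of \cite{bhj}, in the set-valued form used
for tangents in \cite{lhk}. It is the only part that could also be obtained, up to
orientation, from Theorem~B. For $a\in C$ let
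\[
\Gamma(a)=\{(y_1,\dots,y_d)\in C:\ f_a(y_i)=q_i(f_a)\mbox{ for all } i\}.
\]
Taking $f=0$ in (\ref{mv}) shows that $\Gamma(a)$ is nonempty. It is convex, and $\Gamma$
has closed graph. By Kakutani's theorem there is an $a\in\Gamma(a)$, and then
$q_i(f_a)=f_a(a_i)=0$ for all $i$. So (\ref{sys}) has a solution in $T^+$. Using $-f_a$ in
place of $f_a$ we get a solution in $T^-$.

For uniqueness, note first that every nonzero solution of (\ref{sys}) lies in $T$, again by
(\ref{mv}). Let $f$ and $g$ be nonzero solutions, neither a positive multiple of the other.
Then $h_t=(1-t)f-tg$ is nonzero for all $t\in[0,1]$, and by (\ref{hom})
\[
q_i(tg+h_t)-q_i(tg)=(1-t)q_i(f)-tq_i(g)=0.
\]
By (\ref{mv}), $h_t$ vanishes somewhere on each $C_i$. So $h_t$ is a path in $T$ from $f$
to $-g$. By Lemma~\ref{sign} it stays in one of $T^+$, $T^-$, and thus $f$ and $g$ lie in
different ones. Consequently each of $T^+$, $T^-$ contains only one solution, up to
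positive multiples.\fin

\section{Proof of Theorem \ref{spheres}}

Put $C_i=D_{\al_i(1-\al_i)}(\mu_i)$. Each $q_i$ is continuous on $V$ and $C^1$ on the
nonconstant functions, with derivative $h\mapsto h(b_i(f))$ at $f$, where
\[
b_i(f)\in C_i\quad\mbox{and}\quad f(b_i(f))=q_i(f).
\]
For $0<\al_i<1$ this was proved in Section~3. For $\al_i\in\{0,1\}$ the number $q_i(f)$ is
the minimum or the maximum of $f$ on the strictly convex body $C_i$. The claim is then the
standard fact that the support function of such a body is $C^1$ away from the origin, its
gradient being the point of contact.

Let $\Sigma$ be the unit sphere of a Euclidean norm on $V$. We identify halfspaces with the
nonconstant functions in $\Sigma$. Choose points $c_i\in C_i$ and a smooth function
$\theta:\RR\to[0,1]$ with $\theta(0)=0$, $\theta(1)=1$. Define $\Psi:V\times\RR\to\RR^k$ by
\[
\Psi_i(f,t)=(1-\theta(t))\,q_i(f)+\theta(t)f(c_i).
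\]
Let $M$ be the zero set of $\Psi$ in $\Sigma\times\RR$, and $M_t$ its slice at height $t$.
Then $M_0$ is the set of $\al$-cuts. The points $c_i$ are affinely independent, so $M_1$ is
the unit sphere of a $(d+1-k)$-dimensional subspace of $V$.

Let $(f,t)\in M$. Then $f$ is nonconstant, and the derivative of $\Psi$ with respect to $f$
is
\[
h\mapsto(h(y_1),\dots,h(y_k)),\qquad y_i=(1-\theta(t))\,b_i(f)+\theta(t)c_i\in C_i.
\]
This map is onto $\RR^k$, since the $y_i$ are affinely independent. It sends $f$ to
$\Psi(f,t)=0$, so it is still onto when restricted to the tangent space of $\Sigma$ at $f$.
Hence $M$ is a $C^1$ manifold, and $t$ is a proper $C^1$ function on $M$ without critical
points.

The rest is Ehresmann's argument. Give $M$ a compatible smooth structure and choose, by a
partition of unity, a smooth vector field $X$ with $Xt>0$. On the compact set
$\{0\le t\le1\}$ the function $Xt$ is bounded away from zero. So the trajectories of $X$
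cross $M_0$ and $M_1$ transversally and define a $C^1$ diffeomorphism between them.\fin

\section{Proof of Theorem \ref{sharp}}

We start in the plane. Put $a=2\al_1-1$ and consider the triangle
\[
\Delta=\{(x,y):\ ax-1\le y\le1-|x|\}.
\]
Its parts in $\{x\le0\}$, $\{x\ge0\}$ and $\{y\ge0\}$ have areas $1/(1-\al_1)$, $1/\al_1$
and $1$. So $\{x\le0\}$ contains the fraction $\al_1$ of $\Delta$, and $\{y\ge0\}$ contains
the fraction $\al_1(1-\al_1)$. (In particular, Proposition~\ref{depth} is sharp.)

For $0\le\eta<1$ and $|s|\le1/2$ let $m(s)$ be the fraction of $\Delta$ in the halfplane
$\{x\le s(y+\eta)\}$. Within $\Delta$, this halfplane differs from $\{x\le0\}$ by two
triangles with the common vertex $p=(0,-\eta)$. Computing their areas gives
\[
m(s)-\al_1=\frac{\al_1(1-\al_1)\,s}2
\left[\frac{(1+\eta)^2}{1+|s|}-\frac{(1-\eta)^2}{1-as}\right].
\]
For $\eta=0$ the bracket is negative at $s=\pm1/2$, because $|a|<1$. Fix $\eta>0$ so small
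that this remains true and $\{y\ge-\eta\}$ contains less than the fraction $\ep_1$ of
$\Delta$. The bracket is now positive at $s=0$. So for some $s_0\in(0,1/2)$,
\begin{equation}\label{signs}
m(s)-\al_1\mbox{ has the signs }+,-,+,-\mbox{ at } s=-\tfrac12,\,-s_0,\,s_0,\,\tfrac12.
\end{equation}

In $\R=\RR^2\times\RR^{d-2}$ let $K_1=\Delta\times[0,1]^{d-2}$. Put $p_2=(p,0)$ and
$p_i=(p,e_{i-2})$ for $3\le i\le d$, where $e_1,\dots,e_{d-2}$ is the standard basis of
$\RR^{d-2}$. For $i\ge2$ let $K_i$ be the ball of radius $r$ centered at $p_i$.

Given a nonempty $I\subset\{2,\dots,d\}$, take an affine function $\la$ with $\la(p_i)=-1$
for $i\in I$ and $\la(p_i)=1$ for the other $i\ge2$. For small $\kappa>0$ the halfspace
$H_I=\{y+\eta\ge\kappa\la\}$ contains less than the fraction $\ep_1$ of $K_1$. If $r$ is
small, it contains the balls $K_i$ with $i\in I$ and misses the other balls. The opposite
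halfspaces serve the index sets containing $1$. So the family is
$(\ep_1,0,\dots,0)$-separated.

Let $\tau_i\in(-1,1)$ be such that $\{x\le\tau_i\}$ contains the fraction $\al_i$ of the
unit ball. Define $\omega=r(\tau_2-\tau_3,\dots,\tau_2-\tau_d)\in\RR^{d-2}$ and
\[
v_s=\Big(\sqrt{\tfrac{1-|\omega|^2}{1+s^2}}\,(1,-s),\ \omega\Big),\qquad
H_s=\{\xi\in\R:\ \langle v_s,\xi-p_2\rangle\le r\tau_2\}.
\]
Then $|v_s|=1$, and $H_s=\{\xi:\langle v_s,\xi-p_i\rangle\le r\tau_i\}$ for every $i\ge2$.
So $H_s$ contains the fraction $\al_i$ of $K_i$ for all $i\ge2$ and all $s$. The fraction
of $K_1$ in $H_s$ is continuous in $s$ and tends to $m(s)$ as $r\to0$. By (\ref{signs}),
for small $r$ it equals $\al_1$ for at least three values of $s$. These give three distinct
$\al$-cuts.\fin

\section{Proof of Theorem \ref{general}}

{\bf (a)} Applying the Poincar\'e--Miranda theorem to a cube spanned by the separating
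halfspaces is an idea from \cite{breuer}, used also in \cite{bor}. We have to fill in the
boundary of the cube economically.

For nonempty proper $I\subset[d]$ write $H_I=\{f_I\le0\}$ with $f_I\in V$, and put
$f_\emptyset=1$, $f_{[d]}=-1$. Identify subsets of $[d]$ with the vertices of $Q^d$. Take
the standard triangulation of $Q^d$, whose simplices are the chains of subsets. Define
$F:\partial Q^d\to V$ by $F(I)=f_I$ at the vertices and affinely on each simplex.

Let $u\in\partial Q^d$ with $u_i=0$. Then $F(u)$ is a convex combination of the $f_I$, with
$I$ running through a chain of subsets of $[d]\setminus\{i\}$. Such a chain has at most
$d-1$ nonempty members, and $\{F(u)\le0\}$ is covered by their halfspaces $H_I$. Hence
\begin{equation}\label{f0}
\mu_i\{F(u)\le0\}\le(d-1)\ep_i\le\al_i\quad\mbox{if } u_i=0.
\end{equation}
Likewise, a chain of sets containing $i$ has at most $d-1$ members other than $[d]$, so
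\begin{equation}\label{f1}
\mu_i\{F(u)\ge0\}\le(d-1)\ep_i\le1-\al_i\quad\mbox{if } u_i=1.
\end{equation}
Both bounds are less than $1$, so $F(u)\ne0$ on $\partial Q^d$. The space $V\setminus\{0\}$
is homotopy equivalent to $S^d$, and $\partial Q^d$ is a $(d-1)$-sphere. Therefore $F$
extends to a continuous map $Q^d\to V\setminus\{0\}$.

Since hyperplanes have measure zero, $\Phi_i(u)=\mu_i\{F(u)\le0\}-\al_i$ is continuous on
$Q^d$. By (\ref{f0}) and (\ref{f1}) it is nonpositive on the facet $u_i=0$ and nonnegative
on the facet $u_i=1$. The Poincar\'e--Miranda theorem says that such functions
$\Phi_1,\dots,\Phi_d$ have a common zero $u$. As $0<\al_1<1$, the function $F(u)$ is
nonconstant, and $\{F(u)\le0\}$ is an $\al$-cut.
\medskip

{\bf (b)} Passing to opposite halfspaces, we may assume $\al_1<1/2$. Decreasing $\ep_1$, we
may assume that $m=(d-1)\ep_1$ satisfies $\al_1<m<1/2$. Use coordinates
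$(x,y,z)\in\RR\times\RR\times\RR^{d-2}$, and let $e=(1,0,0)$ and $E=\{x=y=0\}$.

Choose affinely independent points $p_2,\dots,p_d\in E$. Let $\la_2,\dots,\la_d$ be the
corresponding barycentric coordinates, viewed as affine functions on $\R$ depending only on
$z$. Let $c$ be the centroid of the $p_i$. For $2\le l\le d$ let $c_l\in E$ be the point
with $\la_l(c_l)=d-1$ and $\la_j(c_l)=-1$ for $j\ne l$. Put
\[
a_1=c+e,\qquad a_l=c_l-e/4\quad(2\le l\le d).
\]
For each nonempty $I\subset\{2,\dots,d\}$ pick $j=j(I)\in I$ and set
\[
f_I=2x-\la_j+\kappa\Big(\sum_{i\ge2,\ i\notin I}\la_i-\sum_{i\in I}\la_i\Big).
\]
For $\kappa>0$ we have $f_I(p_i)<0$ if $i\in I$ and $f_I(p_i)>0$ for the other $i\ge2$. For
$\kappa=0$ we have $f_I(a_1)\ge1$, and $f_I(a_l)=1/2$ for $l\notin\{1,j\}$. So we can fix
$\kappa,\rho>0$ with the following property. If $B_1$ is the ball of radius $\rho$ around
$a_1$, and $B_l$ is the ball of radius $\rho/4$ around $a_l$ for $l\ge2$, then every $f_I$
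is positive on all the balls $B_1,\dots,B_d$ except possibly $B_{j(I)}$.

Let $\mu_1$ spread mass $1-m$ uniformly over $B_1$ and mass $\ep_1$ uniformly over each of
$B_2,\dots,B_d$. For $i\ge2$ let $\mu_i$ be uniform on the ball of radius $r$ around $p_i$.
For small $r$ the halfspaces $\{f_I\le0\}$ and their opposites show that these measures are
$(\ep_1,0,\dots,0)$-separated.

Project to the $(x,y)$-plane. The projection of the uniform measure on $B_l$, $l\ge2$, is
the image of the projection of the uniform measure on $B_1$ under multiplication by $-1/4$.
So if a halfspace $H$ with $E\subset\partial H$ contains the fraction $t$ of $B_1$, then it
contains the fraction $1-t$ of each $B_l$. Thus
\begin{equation}\label{deep}
\mu_1(H)=(1-m)t+m(1-t)\ge m\quad\mbox{whenever } E\subset\partial H.
\end{equation}
Suppose there were $\al$-cuts for arbitrarily small $r$. Their boundaries pass within
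distance $r$ of $p_2,\dots,p_d$. A sequence of them would converge to a halfspace $H$ with
$E\subset\partial H$ and $\mu_1(H)=\al_1<m$. This contradicts (\ref{deep}).\fin

\textbf{Remark 3.} Part (a) has a version for spheres, which extends the existence part of
Theorem~1 in \cite{bhj}. Let $\mu_1,\dots,\mu_{d+1}$ be absolutely continuous measures on
$\R$ that are $\ep$-separated, the definition being read with $[d+1]$ in place of $[d]$. If
$d\ep_i<\al_i<1-d\ep_i$ for all $i$, then some Euclidean ball has $\mu_i$-measure $\al_i$
for every $i$. Indeed, define $F$ on $\partial Q^{d+1}$ as above. Extend it affinely along
the segments to the center of the cube, giving it the value $|x|^2$ there. The analogues of
(\ref{f0}) and (\ref{f1}) are now strict, so the common zero $u$ of the $\Phi_i$ is an
interior point. There $|x|^2$ has a positive coefficient in $F(u)$, and $\{F(u)\le0\}$ is a
ball.
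\medskip

\textbf{Remark 4.} The assertion from \cite{bor} mentioned in Remark~2 concerns finite sets
$P_1,\dots,P_d$ in general position and integers $1\le\beta_i\le\gamma_i\le|P_i|$. The
hypothesis is that for every $I\subset[d]$ some hyperplane has at least $\gamma_i$ points of
$P_i$ strictly below it for $i\in I$, and fewer than $\beta_i$ points below it for
$i\notin I$. The conclusion is that, whenever $\beta_i\le n_i\le\gamma_i$, some hyperplane
contains a point of each $P_i$ and has exactly $n_i-1$ points of $P_i$ below it.

Take the example from (b) with $d\ge3$. Let $P_i=\{p_i\}$ and $\beta_i=\gamma_i=1$ for
$i\ge2$. Let $P_1$ consist of $N$ independent random points with distribution $\mu_1$, and
put $\beta_1=\lceil1.1\,\ep_1N\rceil$, $\gamma_1=N-\beta_1$. The points are almost surely in
general position. By the uniform law of large numbers for halfspaces, the following two
statements hold with high probability when $N$ is large.

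First, the hyperplanes $\{f_I=0\}$ verify the hypothesis. (If ``below'' refers to a vertical
direction, let it be the $y$-axis and tilt these hyperplanes slightly, either way as
needed.) Second, by (\ref{deep}), every hyperplane through $p_2,\dots,p_d$ has at least
$1.9\,\ep_1N$ points of $P_1$ strictly on each side. So the conclusion fails for
$n_1=\beta_1$.

\end{document}
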